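\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Central fibers of hyperk\"ahler degenerations]
{Central fibers of maximal degenerations of hyperk\"ahler manifolds}
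\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the number of irreducible components, and of strata of every dimension,
in the central fiber of a minimal type III degeneration of hyperk\"ahler manifolds
of $\mathrm{K3}^{[n]}$ type or generalized Kummer type through the monodromy.
This extends the Friedman--Scattone formula for K3 surfaces.
The result covers all such degenerations when $n-1$, respectively $n+1$, is squarefree,
in particular for both known deformation types of fourfolds.
For other $n$ we need a divisibility assumption.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Let $\cX\to\DD$ be a flat projective morphism from a normal complex space to a small disc with coordinate $t$.
Suppose that the fibers $X_t$ with $t\ne 0$ are connected manifolds of dimension $d$ with trivial canonical bundle.
Then we call $\cX$ a \emph{degeneration}.
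It is \emph{minimal} if $K_{\cX}\sim 0$, the fiber $X_0$ is reduced, and the pair $(\cX,X_0)$ is dlt.
After a finite base change, every degeneration is bimeromorphic to a minimal one \cite{KNX18}.

Let $\cX$ be minimal. A \emph{stratum} of $X_0$ is an irreducible component of an intersection of components of $X_0$.
Denote by $f_k$ the number of strata of dimension $d-k$.
Thus $f_0$ is the number of components of $X_0$, and $(f_0,\ldots,f_d)$ is the face vector of its dual complex.
Minimal models are not unique, but the numbers $f_k$ are the same for all of them, see \eqref{equation:Ehrhart} below.

Now suppose that $X_t$ is an irreducible hyperk\"ahler manifold of dimension $d=2n$.
Let $q$ be the Beauville--Bogomolov form on $\Lambda=H^2(X_t,\ZZ)$,
and let $N$ be the logarithm of the unipotent part of the monodromy on $\Lambda_\QQ$.
The degeneration has \emph{type III} if $N^2\neq 0$. In this case
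\begin{equation}
\label{equation:monodromy}
N(x)=N_\lambda(x)=q(x,\lambda)\,\delta-q(x,\delta)\,\lambda,
\end{equation}
where $\delta\in\Lambda$ is primitive and isotropic, $\lambda\in(\delta^\perp/\delta)_\QQ$, and $q(\lambda)>0$
(see \cite{FS86} and \cite[\S 5]{EM26}).
The pair $(\delta,\lambda)$ is unique up to a common sign. We put
$$
s=\frac{q(\lambda)}{2}.
$$

\begin{example}[{\cite[\S 1]{FS86}}]
\label{example:K3}
For a type III Kulikov degeneration of K3 surfaces, one has
$f_0=s+2$, $f_1=3s$, and $f_2=2s$.
\end{example}

\begin{problem}
\label{problem:main}
Find the numbers $f_k$ for minimal type III degenerations of hyperk\"ahler manifolds of higher dimension.
\end{problem}

Koll\'ar, Laza, Sacc\`a, and Voisin \cite{KLSV18} proved that the dual complex has the rational cohomology of $\mathbb{CP}^n$.
More is known when $\cX$ is built from a degeneration of surfaces.
For Hilbert schemes and generalized Kummer varieties, Brown and Mazzon \cite{BM19}
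described the dual complex as a quotient by a symmetric group and showed that it is homeomorphic to $\mathbb{CP}^n$.
For Hilbert schemes, Pagano \cite{Pa} computed the motivic zeta function,
and Shafi and Tschanz \cite{ST} constructed explicit type III models.
Further explicit degenerations are discussed in \cite{HHZ26}.
These constructions do not apply to a general degeneration in the same deformation class.

We consider the two known infinite series of deformation classes, with $n\geqslant 2$.
For $\mathrm{K3}^{[n]}$ type, put $\ell=n-1$ and
$$
R(x)=\binom{x+n+1}{n}.
$$
For generalized Kummer type, put $\ell=n+1$ and
$$
R(x)=\frac{1}{x}\sum_{r\mid n+1}J_2(r)\binom{\frac{x+n+1}{r}-1}{\frac{n+1}{r}},
$$
where $J_2(r)$ is the number of elements of order $r$ in $(\QQ/\ZZ)^2$.
In both cases $R$ is a polynomial of degree $n$. Here is our answer to Problem~\ref{problem:main}.

\begin{theorem}
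\label{theorem:main}
Let $\cX$ be a minimal type III degeneration of manifolds of $\mathrm{K3}^{[n]}$ type or of generalized Kummer type.
Suppose that $q(\delta,\Lambda)=\ZZ$; this always holds if $\ell$ is squarefree.
Then $X_0$ has exactly $R(s)$ irreducible components. More generally,
$$
f_k=\sum_{j=0}^{k}(-1)^{k-j}\binom{k}{j}R\big((j+1)^2s\big)
$$
for every $k$.
\end{theorem}

For $\mathrm{K3}^{[n]}$ type, $R$ is the Riemann--Roch polynomial \cite{EGL01}.
So the number of components is $\chi(L)$ for a line bundle $L$ with $q(L)=q(\lambda)$.
For generalized Kummer type, $R$ differs from the Riemann--Roch polynomial $(n+1)\binom{x+n}{n}$.

\begin{corollary}
\label{corollary:fourfolds}
The central fiber of every minimal type III degeneration of fourfolds has
\begin{itemize}
\item $\frac{(s+2)(s+3)}{2}$ components and $12s^2$ zero-dimensional strata for $\mathrm{K3}^{[2]}$ type;
\item $\frac{s^2+3s+18}{6}$ components and $4s^2$ zero-dimensional strata for generalized Kummer type.
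\end{itemize}
\end{corollary}

Neither expression for $f_0$ takes the value $9$ at a rational $s$.
Hence K\"uhnel's nine-vertex triangulation of $\mathbb{CP}^2$ (see \cite{KB83})
is not the dual complex of such a degeneration.

\begin{remark}
\label{remark:limits}
One has $\Lambda=\Lambda_0\oplus\ZZ\epsilon$, where $\Lambda_0$ is even and unimodular, and $q(\epsilon)=-2\ell$.
If $q(\delta,\Lambda)=r\ZZ$, then $\delta=rx+c\epsilon$ with $x\in\Lambda_0$ and $\gcd(r,c)=1$.
So $q(\delta)=0$ gives $r^2\mid\ell$, which explains the squarefree condition.
We do not solve Problem~\ref{problem:main} for $r>1$, nor for the two deformation classes of O'Grady.
\end{remark}

We prove the theorem by deforming $\cX$ to a degeneration of Hilbert schemes or generalized Kummer varieties;
for smooth manifolds such deformations were used in \cite{MM17}.
It is not always possible to keep the monodromy fixed.

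\begin{example}
\label{example:non-split}
For $\mathrm{K3}^{[2]}$ type, take $\delta\in\Lambda_0$ and $\lambda=2x+\epsilon$,
where $x\in\Lambda_0\cap\delta^\perp$ and $q(x)=2$.
Then $\lambda$ is primitive and pairs evenly with $\delta^\perp$.
So no multiple of $N_\lambda$ comes from a degeneration of K3 surfaces.
\end{example}

For this reason we also vary $\lambda$, and show that the count is polynomial up to the boundary of a cone.

\medskip

In Section~\ref{section:skeleta} we turn the numbers $f_k$ into a birationally invariant count of lattice points.
This technique goes back to \cite{KS06,NX16}; for fibers of Landau--Ginzburg models it appears in \cite{CP22}.
In Section~\ref{section:Hilbert} we carry out the count for degenerations built from surfaces.
In Section~\ref{section:families} we study its behavior in families.
In Section~\ref{section:HK} we prove Theorem~\ref{theorem:main}.

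\section{Degenerations of Calabi--Yau manifolds}
\label{section:skeleta}

Let $\cX$ be a minimal or semistable degeneration.
Choose a relative volume form $\omega$ that is meromorphic along $X_0$, and put $\theta=\omega\wedge dt/t$.
Multiply $\omega$ by a power of $t$ so that $\theta$ has poles, and all of them are simple.
Call a quasi-monomial valuation \emph{polar} if its log discrepancy with respect to $(\cX,-\dv\theta)$ is zero.
Thus a prime divisor over $\cX$ is polar if and only if $\theta$ has a pole along it.
We use the same word for other top-degree forms.
Polar valuations correspond to polar valuations under finite covers.

The \emph{skeleton} $\Sk(\cX)$ is the set of polar valuations $v$ with $v(t)=1$.
It is a bimeromorphic invariant.
It is the dual complex of the divisor of poles of $\theta$, either on $\cX$ or on any log resolution,
and these descriptions give the same piecewise linear structure \cite{KS06,NX16}.

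Let $P_\cX(m)$ be the number of $\ZZ$-valued polar valuations with $v(t)=m$.
Since $X_0$ is reduced, an open $k$-simplex of the dual complex contributes $\binom{m-1}{k}$ of them.
So $P_\cX$ is a polynomial, and for minimal $\cX$ we have
\begin{equation}
\label{equation:Ehrhart}
P_\cX(m)=\sum_{k=0}^{d}f_k\binom{m-1}{k}.
\end{equation}
Therefore Theorem~\ref{theorem:main} is equivalent to the identity
\begin{equation}
\label{equation:goal}
P_\cX(m)=R(m^2s).
\end{equation}

A base change $\cX_e$ of degree $e$ dilates every simplex by $e$, so that $P_{\cX_e}(m)=P_\cX(em)$.
For an arbitrary degeneration we define $P_\cX(m)=P_{\cX_e}(m/e)$, where $\cX_e$ has a semistable model.
Base change replaces $\lambda$ by $e\lambda$, so it does not affect \eqref{equation:goal}.

We call zero-dimensional strata \emph{corners}. We need three standard facts.

\begin{itemize}
\item[(F1)] Let $\cX$ be minimal with $f_d>0$.
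Then every stratum contains a corner, and every one-dimensional stratum contains exactly two.
Any two corners of $X_0$, or of a given stratum, are joined in it by a chain of one-dimensional strata.
In particular, $\Sk(\cX)$ is a closed pseudomanifold of dimension $d$
(see \cite[Theorem~4.40]{Ko13} and \cite{NX16,KNX18}).
All strata are rationally connected \cite[Proposition~19]{KX16}.

\item[(F2)] On a log resolution, let $y$ run over the points where $d+1$ polar divisors meet. Then
$$
\int_{X_t}|\omega|^2=\Big(\sum_y c_y+o(1)\Big)\big|\log|t|\big|^d,
$$
where $c_y>0$ is the contribution of a small neighborhood of $y$ (see \cite{KS06,BJ17}).
If in a local chart of some model one has $x_0\cdots x_d=t^e$ and
$\omega=\phi\,d\log x_1\wedge\ldots\wedge d\log x_d$,
then a small neighborhood of the origin contributes $\kappa e^d|\phi(0)|^2$, where $\kappa>0$ depends only on $d$.

\item[(F3)] If two families that are projective over $\DD$ have birational fibers for all but countably many $t$,
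then they become bimeromorphic after a finite base change.
Indeed, the graphs of the birational maps lie in countably many components of the relative Hilbert space,
and each component is projective over $\DD$.
\end{itemize}

\section{Hilbert schemes and generalized Kummer varieties}
\label{section:Hilbert}

Let $\mathcal{S}$ be a degeneration of K3 surfaces or abelian surfaces with $N^2\neq 0$ on $H^2$.
Let $\cX$ be the associated degeneration of Hilbert schemes or generalized Kummer varieties of dimension $2n$.
Then $\Lambda_0=H^2(S_t,\ZZ)$, and $\mathcal{S}$ and $\cX$ have the same invariants $\delta$ and $\lambda$.
The next proof follows the description of $\Sk(\cX)$ in \cite{BM19} and keeps track of multiplicities.

\begin{proposition}
\label{proposition:Hilbert}
The degeneration $\cX$ satisfies \eqref{equation:goal}.
\end{proposition}

\begin{proof}
It is enough to show that, after every sufficiently divisible base change,
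there are $R(s)$ polar divisors of multiplicity one over $\cX$.

In the K3 case, let $\mathcal{V}$ be the $n$-th fiber power of $\mathcal{S}$, and let $G=\mathfrak{S}_n$.
In the abelian case, let $\mathcal{V}$ be the kernel of summation on the $(n+1)$-st fiber power, and let $G=\mathfrak{S}_{n+1}$.
Then $\cX$ is bimeromorphic to $\mathcal{V}/G$, and the volume form of $\mathcal{V}$ is $G$-invariant.
So polar divisors over $\cX$ correspond to $G$-orbits of polar divisors over $\mathcal{V}$.

Let $\Phi$ be the set of polar divisors of multiplicity one over $\mathcal{S}$.
In the K3 case, $|\Phi|=s+2$ by Example~\ref{example:K3}.
The fiber power of a semistable model is toroidal,
and its cells are products of unimodular simplices, whose only lattice points are the vertices.
Hence the polar divisors of multiplicity one over $\mathcal{V}$ are the products $E_1\times\ldots\times E_n$ with $E_i\in\Phi$.
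In the abelian case, polar divisors of multiplicity one are the components of the special fiber
of the N\'eron model \cite[\S 4.3]{BLR90}.
So $\Phi$ is a group, and for $\mathcal{V}$ we obtain the $(n+1)$-tuples in $\Phi$ with sum zero.

Let $E$ be any polar divisor over $\mathcal{V}$, and let $E_i$ be the divisors it induces on the factors.
For $i\ne j$, the map $E\dashrightarrow E_i\times E_j$ is dominant.
This follows from the above description, applied after a base change that makes the multiplicity of $E$ equal to one.
Therefore no nontrivial permutation fixes $E$ pointwise, and $E$ has the same multiplicity as its image over $\cX$.

In the K3 case we thus count multisets of size $n$ in $\Phi$. There are $\binom{s+n+1}{n}$ of them.

In the abelian case we count multisets of size $n+1$ in $\Phi$ with sum zero.
The group $\Phi$ is the cokernel of the map $N_1\colon\ZZ^2\to\ZZ^2$
that the logarithm of monodromy induces between the weight graded pieces of $H^1$.
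On $H^2=\wedge^2H^1$ we have $N^2(a\wedge b)=2N_1a\wedge N_1b$.
Comparing with \eqref{equation:monodromy}, we get $|\Phi|=|\det N_1|=s$.
After our base change $N_1$ is divisible by $n+1$, so $\Phi$ has $J_2(r)$ characters of order $r$ for every $r\mid n+1$.
A character $\chi$ of order $r$ satisfies
$$
\prod_{a\in\Phi}\big(1-\chi(a)z\big)^{-1}=(1-z^r)^{-s/r}.
$$
The required number is the average over all $\chi$ of the coefficient of $z^{n+1}$, which is $R(s)$.
\end{proof}

\section{Families of degenerations}
\label{section:families}

Let $S$ be a smooth affine variety, let $B=\{b=0\}$ be a simple normal crossing divisor,
and let $\eta$ generate $\mathcal{O}_S(K_S+B)$.
Let $f\colon\cY\to S$ be a projective surjective morphism with connected fibers from a smooth variety.
Let $\omega$ be a volume form on the generic fiber, which has dimension $d$. Put
$$
\Theta=\omega\wedge f^*\eta,\qquad I(p)=\int_{Y_p}|\omega|^2,
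$$
where $p$ lies in a dense Zariski open subset of $S$. We say that the family is \emph{admissible} if
\begin{itemize}
\item[(A1)] near every point of $S$ one has $C^{-1}\leqslant I\leqslant C\big(1+\big|\log|b|\big|\big)^d$ for some $C>0$;
\item[(A2)] every prime divisor of $S$ not contained in $B$ is dominated by a prime divisor of $\cY$
along which $\Theta$ has order zero.
\end{itemize}
Admissibility is preserved by \'etale base change, by extracting roots of the equations of the components of $B$,
and by restriction to a general hyperplane section.
We may and do choose $\cY$ so that $f^{-1}(B)$ has simple normal crossings.

\begin{lemma}
\label{lemma:model}
Suppose that the family is admissible.
\begin{enumerate}
\item Let $(S',B')$ be obtained from $(S,B)$ by blowing up strata.
Let $h$ be a function on an open subset of $S'$ such that $B'+\dv h$ is reduced and has simple normal crossings.
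Then $\Theta/h$ has at most a simple pole along every divisor lying over this subset.
\item There is a birational contraction $\cY\dashrightarrow\cZ$ to a projective family $g\colon\cZ\to S$ such that
$$
\Delta=-\dv_{\cZ}\Theta
$$
is the reduced preimage of $B$, and $(\cZ,\Delta)$ is $\QQ$-factorial and dlt.
It is an isomorphism at the generic points of the strata of $\Delta$,
and above every open subset of $S\setminus B$ over which $\Theta$ has no zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A1) and Fubini's theorem, $|bh|^{2\varepsilon}|\Theta/h|^2$ is locally integrable for every $\varepsilon>0$.
Hence every divisor $E$ satisfies
$$
\ord_E(\Theta/h)+\varepsilon\ord_E(bh)>-1.
$$
This proves (1), and shows that $G=\dv\Theta+f^{-1}(B)_{\mathrm{red}}$ is effective.

By the lower bound in (A1), the form $|\Theta|^2$ is not integrable over any neighborhood of a point of $B$.
So every component of $B$ is dominated by a divisor along which $\Theta$ has a pole.
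Together with (A2), this says that $G$ is \emph{very exceptional}:
it is vertical, and every prime divisor of $S$ is dominated by a prime divisor not contained in $G$.
By \cite[Theorem~1.8]{Bi12}, if the log canonical divisor of a $\QQ$-factorial dlt pair
is linearly equivalent to an effective very exceptional divisor,
then the relative minimal model program with scaling terminates and contracts this divisor.
Applying this to $(\cY,f^{-1}(B)_{\mathrm{red}})$ gives (2).
\end{proof}

First we show that special arcs give the same count as general ones.

\begin{proposition}
\label{proposition:constant}
Suppose that the family is admissible, that $B$ is smooth and connected, and that $f$ is semistable over the generic point of $B$.
Suppose also that $I/|\log|b||^d$ extends continuously to a neighborhood of $B$, with positive values $V$ on $B$.
Let $P$ be the polynomial of the degeneration along a general curve transversal to $B$.

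Let $\gamma\colon\DD\to S$ be an arc with $\gamma^*b=t^e$, where $e>0$, such that $Z_{\gamma(t)}$ is irreducible for $t\neq 0$.
Let $\cZ_\gamma$ be the component of $\cZ\times_S\DD$ that dominates $\DD$.
If $\cZ_\gamma$ is bimeromorphic to a minimal degeneration $\cX$, then
$$
P_\cX(m)=P(em).
$$
\end{proposition}

\begin{proof}
By Bertini's theorem, the restriction of $\cZ$ to a general curve is a minimal degeneration.
It has corners by (F2), since $V>0$.
Every stratum of $\Delta$ dominates $B$, since otherwise Lemma~\ref{lemma:model}(1)
would fail for a function $h$ vanishing on its image.

\emph{Step 1: the corners persist.}
Put $p=\gamma(0)$, and choose local coordinates $b,h_1,\ldots,h_r$ at $p$.
Let $z\in g^{-1}(p)$ lie on $d+1$ components $\Delta_0,\ldots,\Delta_d$ of $\Delta$.
By Lemma~\ref{lemma:model}(1), the pair $(\cZ,\Delta+\sum\dv h_j)$ is log canonical near $z$.
Pass to a local abelian cover, \'etale in codimension one,
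on which every $\Delta_i$ is given by one semi-invariant equation $x_i$.
We obtain $d+1+r=\dim\cZ$ Cartier divisors through one point in the boundary of a log canonical pair.
By \cite[18.22, 18.23]{K92}, their equations $x_0,\ldots,x_d,h_1,\ldots,h_r$ are local coordinates,
and the boundary has no other components there.
The covering group fixes the locus $x_0=\ldots=x_d=0$ pointwise.
But $\cZ$ is smooth at a general point of its image, so the group is trivial by purity.
Since $g^*B$ is reduced, we may assume that near $z$
\begin{equation}
\label{equation:corner}
b=x_0\cdots x_d,\qquad \omega=\phi\,d\log x_1\wedge\ldots\wedge d\log x_d,
\end{equation}
where $\phi$ is a unit.

Replace $S$ by a small ball around $p$.
Then the deepest strata of $\Delta$ are disjoint sections over $B$.
Every stratum is normal, and contains such a section by (F1). So it has connected fibers over $B$.
Hence the dual complex $D$ of $\Delta$ is the dual complex of the degeneration along a general curve.
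Let $\phi_z$ be the restriction of $\phi$ to the section through $z$. By (F2), we have
\begin{equation}
\label{equation:mass}
V=\kappa\sum_z|\phi_z|^2
\end{equation}
at general points of $B$. By continuity, this also holds at $p$.

\emph{Step 2: no new corners appear.}
By \eqref{equation:corner}, near each point $z$ the space $\cZ_\gamma$ is given by $x_0\cdots x_d=t^e$.
In particular, $g$ is smooth at a general point of $Z_{\gamma(t)}$ for $t\ne 0$. Fatou's lemma gives
$$
\int_{X_t}|\omega|^2\leqslant\big(V(p)e^d+o(1)\big)\big|\log|t|\big|^d.
$$
So $\omega$ induces a relative volume form on $\cX$, normalized as in Section~\ref{section:skeleta}.
The valuations that are monomial in $x_0,\ldots,x_d$ and satisfy $v(t)=1$ form a $d$-simplex $\sigma_z\subset\Sk(\cX)$.
Every point of $\Sk(\cX)$ centered at $z$ lies in $\sigma_z$, since the log canonical places of a toric pair are toric.

By \eqref{equation:mass}, neighborhoods of the points $z$ already contribute $V(p)e^d$ to the integral.
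Apply (F2) to a log resolution of $\cZ_\gamma$.
Since all $c_y$ are positive, every point $y$ lies over one of the points $z$.
The skeleton has pure dimension $d$ by (F1). Hence
$$
\Sk(\cX)=\bigcup_z\sigma_z.
$$

\emph{Step 3: the simplices are glued as in $D$.}
To $v\in\Sk(\cX)$ assign the numbers $v(\Delta_i)/e$ and the smallest stratum of $\Delta$ containing the image of the center of $v$.
This defines a map $\Sk(\cX)\to D$ that identifies each $\sigma_z$ with the corresponding $d$-cell.
By (F1), the skeleton is a manifold near a general point of a facet of $\sigma_z$.
So this point lies in a second simplex $\sigma_{z'}$,
which must correspond to the unique other $d$-cell of $D$ containing that facet.
Thus the two copies of every facet coincide.
By (F1) again, any two $d$-cells of $D$ containing a given cell are joined by a chain of $d$-cells
whose consecutive common facets contain it.
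Hence all copies of every cell coincide, and $\Sk(\cX)\to D$ is bijective.

Finally, a monomial valuation with $v(t)=m$ is $\ZZ$-valued if and only if all $v(x_i)$ are integers.
Their sum is $em$. This gives $P_\cX(m)=P(em)$.
\end{proof}

Next we vary the orders of contact.
Let $S$ be a surface, and let $B=B_0+B_1$, where the curves $B_i=\{b_i=0\}$ meet at a single point $o$.
For $u=(u_0,u_1)\in\ZZ^2_{\geqslant 0}\setminus\{0\}$, let $\ord_u$ be the monomial valuation with $\ord_u(b_i)=u_i$.
If $u$ is primitive, let $P_u$ be the polynomial of the degeneration along a general curve transversal to the divisor of $\ord_u$.
Put $P_{ku}(m)=P_u(km)$.

\begin{proposition}
\label{proposition:polynomial}
Suppose that the family is admissible, and that the degeneration along a general curve transversal to $B_0$
has a skeleton of dimension $d$.
Then there are $\varepsilon>0$ and a polynomial $Q$ in two variables such that
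$$
P_u(m)=Q(mu)\quad\text{whenever}\quad 0\leqslant u_1<\varepsilon u_0.
$$
\end{proposition}

\begin{proof}
We may extract roots of $b_0$ and $b_1$ and pass to an \'etale neighborhood of $o$.
By the semistable reduction theorem \cite{KKMS73}, a root of $b_0$ makes $f$ semistable over the generic point of $B_0$.
A root of $b_1$ and an \'etale neighborhood split any given finite extension of $\CC(B_0)$.
So we may also assume that all strata over this generic point are geometrically irreducible.

Take $(\cZ,\Delta)$ as in Lemma~\ref{lemma:model}.
The polar valuations centered on $\cZ$ form the cone $\Sigma$ over the dual complex of $\Delta$,
and the $\ZZ$-valued ones are its lattice points.
The map $\rho(v)=(v(b_0),v(b_1))$ is linear on every cone and has compact fibers.
Let $c(u)$ be the number of lattice points in $\rho^{-1}(u)$. By our assumptions, $P_{(1,0)}(m)=c(m,0)$.

Every $v\in\rho^{-1}(u)$ restricts to $\ord_u$ on $\CC(S)$.
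Otherwise its center on a toric blow up of $S$ would be a closed point of the divisor of $\ord_u$
lying on no other boundary component, which contradicts Lemma~\ref{lemma:model}(1).
Choose a rational $\varepsilon>0$ smaller than all positive slopes of the images of the rays of $\Sigma$.

\emph{Step 1: if $u$ is primitive and $0<u_1<\varepsilon u_0$, then $P_u(m)=c(mu)$ for all sufficiently divisible $m$.}
Put $K=\CC(S)$ and $L=\CC(\cZ)$.
Choose a finite Galois extension $K'/K$ and a normalized discrete valuation $w$ of $K'$ with $w|_K=\ord_{eu}$,
such that the family has a semistable model at $w$ with geometrically irreducible strata.
Let $\Sigma'$ be the set of polar valuations of $LK'$ that extend $w$.
Restricting the model to a general curve, we identify $\Sigma'$ with the skeleton that defines $P_{eu}$.
The restriction map $\Sigma'\to\rho^{-1}(eu)$ is the quotient by the decomposition group $H$ of $w$.
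By Abhyankar's lemma, the value group of a point of $\Sigma'$ is generated by $\ZZ$ and the value group of its restriction.
So it suffices to show that $H$ acts trivially on $\Sigma'$.

Take a deepest stratum over the generic point of $B_0$. Its closure is a curve isomorphic to $B_0$.
The point of this curve over $o$ lies on one more component of $\Delta$, so $\Delta$ has simple normal crossings there.
In local coordinates we have, up to units,
$$
b_0=x_0\cdots x_d\,x_{d+1}^j,\qquad b_1=x_{d+1}
$$
for some $j\geqslant 0$.
The interior of the corresponding maximal cone of $\Sigma$ meets $\rho^{-1}(eu)$ in a nonempty open set.
Let $v$ be a point of this set whose value group has rational rank $d+1$.
The displayed formulas show that $v$ and $v|_K$ have the same residue field $\CC(b_0^{u_1}/b_1^{u_0})$,
and that the quotient of their value groups is torsion free.
So the henselization of $K$ is algebraically closed in the henselization of $L$,
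and $v$ has exactly one preimage in $\Sigma'$.

These preimages are dense in an open subset of $\Sigma'$, so $H$ fixes this subset pointwise.
The action is piecewise linear. Choose an invariant triangulation.
If $H$ fixes a $d$-simplex pointwise, then by (F1) it fixes every adjacent $d$-simplex, and hence all of $\Sigma'$.

\emph{Step 2: polynomiality.}
Call a cone $\tau$ of $\Sigma$ \emph{mixed} if it has both rays with $v(b_1)=0$ and rays with $v(b_1)>0$.
Let $\tau'$ be its face spanned by the rays of the first kind, and put $\tau_u=\tau\cap\rho^{-1}(u)$.
For $0<u_1<\varepsilon u_0$, the set $\rho^{-1}(u)$ is the disjoint union
of the relative interiors of the polytopes $\tau_u$ with $\tau$ mixed, and $\dim\tau_u=\dim\tau-2$.

On the closed cone $0\leqslant u_1\leqslant\varepsilon u_0$, each $\tau_u$ is Minkowski additive in $u$.
Choose sufficiently divisible generators of its two rays, and let $u$ range over the monoid they generate.
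Then all $\tau_u$ are lattice polytopes.
By \cite{Mc77}, the number of lattice points of $\tau_u$ is a polynomial $E_\tau(u)$ on this monoid. Put
$$
Q(u)=\sum_{\tau\ \text{mixed}}(-1)^{\dim\tau}E_\tau(-u).
$$
By Ehrhart reciprocity, $Q(u)=c(u)$ in the interior of the cone.
With Step 1, this proves the assertion for $u_1>0$.

\emph{Step 3: the boundary ray.}
If $u_1=0$, then $\tau_u=\tau'_u$ has dimension $\dim\tau'-1$. Reciprocity now gives
$$
Q(u)=\sum_{\nu}\#\{\text{lattice points in the relative interior of }\nu_u\}
\sum_{\tau\,:\,\tau'=\nu}(-1)^{\dim\tau-\dim\nu-1},
$$
where $\nu$ runs over the cones of the strata $Z_\nu$ that dominate $B_0$.
The inner sum is the Euler characteristic of the dual complex of the reduced fiber $F$ of $Z_\nu\to B_0$ over $o$.
The pair $(Z_\nu,F)$ is dlt by adjunction, and the general fiber is rationally connected by (F1).
Such a dual complex is contractible \cite[Theorems~4 and~41]{dFKX17}.
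So every inner sum equals $1$, and $Q(u)=c(u)$ on the boundary ray as well.
\end{proof}

\section{Hyperk\"ahler manifolds}
\label{section:HK}

Let $\cX$ be as in Theorem~\ref{theorem:main}, and let $h\in\Lambda$ be the primitive class of a relative polarization.
Then $h$ is orthogonal to $\delta$ and $\lambda$.
Let $\mathfrak{M}$ be the component of the moduli space of marked manifolds that contains $X_t$,
and let $\cD$ be the component of the period domain of $h^\perp$ that contains its period.

Recall that the period map of $\mathfrak{M}$ is surjective,
and that two points of $\mathfrak{M}$ with the same period are bimeromorphic.
They coincide if their Picard group is $\ZZ h$, and then $h$ is ample when the period lies in $\cD$.
The moduli space of polarized deformations of $X_t$ is a Zariski open subset of an arithmetic quotient of $\cD$.
For these results see \cite{Hu99,Ve13,Ma11}.

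In both deformation classes, automorphisms act faithfully on the total cohomology \cite{Be83,HT13,Og20}.
Hence polarized manifolds with a level structure of sufficiently high level on the total cohomology have a fine moduli space.
After a base change, $\cX$ defines a map from the punctured disc to a component $\cM$ of this space.
Let $\Gamma\subset\mathrm{O}(h^\perp)$ be the monodromy group of the universal family over $\cM$.
It is a neat arithmetic group, and the period map $\cM\to\Gamma\backslash\cD$ is \'etale and finite over its image.

\begin{lemma}
\label{lemma:filling}
The period map $\cM\to\Gamma\backslash\cD$ is an open embedding.
Every point of $\Gamma\backslash\cD$ has a neighborhood $U$ over which any projective extension of the universal family
is bimeromorphic to a smooth family $\cX'\to U$ of manifolds from $\mathfrak{M}$ with the given periods.
\end{lemma}

\begin{proof}
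Lift the point to $\cD$, and choose a manifold in $\mathfrak{M}$ with this period.
Let $\cX'\to U$ be the part of its Kuranishi family on which $h$ stays of type $(1,1)$.
A multiple of $h$ embeds $\cX'$ into a relative projective space over a dense Zariski open subset $U^\circ\subset U$.
Over a very general point of $U$, every point of $\cM$ is the fiber of $\cX'$ with some level structure.
This level structure extends over $U$, since $\cX'$ is smooth over $U$.
So the period map is a trivial covering over $U^\circ$,
and on each sheet the universal family is isomorphic to $\cX'$.

It follows that $\cM$ extends to a connected unramified covering of $\Gamma\backslash\cD$.
It has degree one by the definition of $\Gamma$.
The graphs of the isomorphisms over $U^\circ$ form a Zariski open subset
of a component of a relative Hilbert space that is projective over $U$.
Hence the isomorphism extends to a bimeromorphic map over $U$.
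\end{proof}

Let $M$ be the orthogonal complement of $h$ in $\Lambda'=\delta^\perp/\delta$.
Normalize the symplectic form $\sigma$ by $q(\sigma,\delta)=1$.
Then $\cD$ becomes the tube domain $M_{\mathbb{R}}+iC$,
where $C\subset M_{\mathbb{R}}$ is a component of the cone of positive vectors,
and the operators $\exp N_\mu$ with $\mu\in M_\QQ$ act by translations.
By the nilpotent orbit theorem \cite{Sc73}, we may choose the signs so that $\lambda\in C$.
Fujiki's relation gives, up to a positive constant,
\begin{equation}
\label{equation:Fujiki}
\int|\sigma^n|^2=q(y)^n,
\end{equation}
where $y\in C$ is the imaginary part of the period.

We use smooth projective toroidal compactifications of $\Gamma\backslash\cD$ with simple normal crossing boundary \cite{AMRT10}.
The fan can be chosen to subdivide any given rational polyhedral cone in $C\cup\{0\}$.
Take a cone of the fan with generators $\mu_i\in C$, and a small affine neighborhood $S$ of a point of its stratum.
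The boundary is $B=\{\prod b_i=0\}$, and near this point
$$
y=\frac{1}{2\pi}\sum_i\mu_i\log|b_i|^{-1}+(\text{a continuous function}).
$$
The form $\sigma$ generates the canonical extension of the Hodge bundle, which is algebraic.
Let $\omega$ be the $n$-th power of an algebraic generator on $S$, and let $\cY\to S$ extend the universal family.
Then (A1) follows from \eqref{equation:Fujiki}, and (A2) follows from Lemma~\ref{lemma:filling}.
So the family is admissible.
If the cone is a ray, then \eqref{equation:Fujiki} also gives the continuity required in Proposition~\ref{proposition:constant}.

Call a nonzero vector $\mu\in M_\QQ$ \emph{split} if the primitive vector $\mu_0\in\Lambda'$ on its ray
satisfies $q(\mu_0,\Lambda')=\ZZ$.

\begin{proposition}
\label{proposition:split}
Let $\mu\in C$ be rational.
All degenerations classified by maps to $\cM$ whose logarithm of monodromy is $N_\mu$ have the same polynomial $P_\mu$.
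If $\mu$ is split, then
$$
P_\mu(m)=R\big(m^2q(\mu)/2\big).
$$
\end{proposition}

\begin{proof}
We make finite base changes freely, with the convention $P_{e\mu}(m)=P_\mu(em)$.
Choose a fan containing the ray of $\mu$.
By the nilpotent orbit theorem, an arc with monodromy $\exp N_\mu$ tends to a point of the open stratum
of the corresponding boundary divisor, and its order of contact is determined by $\mu$.
Near this point, extract a root of $b$ to make the family semistable over the generic point of $B$.
The model $\cZ$ of Lemma~\ref{lemma:model} coincides with the universal family over $\cM$.
Since the boundary divisor is irreducible, the first assertion follows from Proposition~\ref{proposition:constant} and (F3).

Suppose that $\mu$ is split.
A Hilbert scheme or a generalized Kummer variety in $\mathfrak{M}$ gives a decomposition
$\Lambda=\Lambda_0\oplus\ZZ\epsilon$, where $\Lambda_0$ contains three orthogonal hyperbolic planes.
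We use Eichler's criterion \cite[Proposition~3.3]{GHS09}:
in an even lattice containing two orthogonal hyperbolic planes,
vectors of divisibility one with equal squares are related by a product of transvections.
Apply it first to $\delta\in\Lambda$, and then to $\mu_0$ in the complement of a hyperbolic plane containing $\delta$.
Transvections are monodromy operators for both deformation classes \cite{Ma11,Ma23}.
So we may choose the decomposition in such a way that $\delta$ and $\mu_0$ lie in $\Lambda_0$.

Put $\cD'=\cD\cap\epsilon^\perp$.
The projection of $h$ to $\Lambda_0$ has positive square,
so $\cD'$ is a period domain of polarized K3 surfaces or abelian surfaces.
Every point of $\cD'$ is the period of a Hilbert scheme or a generalized Kummer variety in $\mathfrak{M}$.
Since $N_\mu(\epsilon)=0$, the nilpotent orbit of $N_\mu$ through a very general point of $\cD'$ stays in $\cD'$.
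It defines an arc $\gamma$ in one of the above charts $S$.
It also defines a projective degeneration $\mathcal{S}$ of surfaces with logarithm of monodromy $N_\mu$.

The arc $\gamma$ may lie outside $\cM$, so we have to identify the fibers of $\cZ$ along it.
Let $T\subset S\setminus B$ be the divisor coming from $\cD'$ that contains $\gamma$.
Near a smooth point of $T$, compare $\cZ$ with the smooth family $\cX'$ of Lemma~\ref{lemma:filling}.
The form $\Theta$ has no zeros on $\cZ$, while it vanishes along every divisor that is exceptional over $\cX'$.
Hence $g^{-1}(T)$ is irreducible there, and is bimeromorphic to the preimage of $T$ in $\cX'$.
So a very general fiber over $T$ is irreducible,
and is birational to the Hilbert scheme or generalized Kummer variety with the same period.

By (F3), after a base change $\cZ_\gamma$ is bimeromorphic to the degeneration associated with $\mathcal{S}$.
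Propositions~\ref{proposition:constant} and~\ref{proposition:Hilbert} now give the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
After a base change we may assume that $\lambda\in M$. We have $P_\cX=P_\lambda$.

Since $q(\delta,\Lambda)=\ZZ$, the discriminant group of $\Lambda'$ is cyclic of order $2\ell$.
So for a prime $p$ the radical of $q$ on $\Lambda'/p\Lambda'$ is a line if $p\mid 2\ell$, and is zero otherwise.
The sublattice $M\subset\Lambda'$ is primitive and has rank at least $4$.
Hence there is $\mu\in M\cap C$, not proportional to $\lambda$,
whose reduction lies outside the radical for every $p\mid 2\ell$.
If $k>0$ is divisible by $2\ell$, then $k\lambda+\mu$ has the same property, and therefore it is split.

Choose a fan that subdivides the cone spanned by $\lambda$ and $\mu$.
Take the two-dimensional cone of this subdivision that contains $\lambda$.
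Cut a chart $S$ for this cone by general hyperplanes to obtain an admissible family over a surface,
with $B_0$ corresponding to $\lambda$.
The skeleton along $B_0$ has dimension $2n$ by \eqref{equation:Fujiki} and (F2).
The logarithm of monodromy of an arc is linear in its orders of contact.
So Proposition~\ref{proposition:polynomial} gives a polynomial $Q$ on the plane spanned by $\lambda$ and $\mu$ such that
$$
P_\lambda(m)=Q(m\lambda),\qquad P_{k\lambda+\mu}(m)=Q\big(m(k\lambda+\mu)\big)\quad\text{for } k\gg 0.
$$
By Proposition~\ref{proposition:split}, the polynomials $Q(x)$ and $R(q(x)/2)$ agree on infinitely many lines of this plane.
Hence they are equal, and $P_\cX(m)=R(m^2s)$. This is \eqref{equation:goal}.
\end{proof}

\end{document}
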